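# The string topology coproduct of compact symmetric and homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Goresky–Hingston coproduct of a simply connected compact symmetric space G/K vanishes over every coefficient ring if and only if rk G − rk K ≥ 2. The vanishing statement needs no hypothesis on the fundamental group. It extends Stegemeyer's theorem for Lie groups, and the classification corrects a conjecture of Kupper and Stegemeyer. We also prove vanishing for a large class of G-manifolds, and vanishing in all large degrees for every compact homogeneous space with rank difference at least two.

## 1. Introduction

Manifolds M are smooth, closed, connected and of dimension n > 0. Coefficients lie in a commutative ring R over which M is oriented. Write Λ = ΛM for the free loop space and M ⊂ Λ for the constant loops. The coproduct of Sullivan and Goresky–Hingston [Su, GH, HW] is a map

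$$\vee: H_i(\Lambda,M)\to H_{i+1-n}(\Lambda\times\Lambda,\ \Lambda\times M\cup M\times\Lambda).$$

Throughout, G is a compact connected Lie group.

### Previous results

- Stegemeyer [S] reduced the coproduct of a Lie group to the based coproduct. He proved ∨ = 0 if the group is even-dimensional, or simply connected of rank at least 2.
- Naito [N] proved rational vanishing for simply connected pure manifolds with dim π_odd⊗ℚ − dim π_even⊗ℚ ≥ 2. This covers simply connected G/H with rk G − rk H ≥ 2, over ℚ.
- Kupper and Stegemeyer [KS1] treated simply connected symmetric spaces of rank at least 2 over 𝔽₂. They showed that the based coproduct vanishes, and that ∨ vanishes on certain classes.
- In [KS2] they proved ∨ = 0 for products of two manifolds with Euler characteristic zero. They conjectured [KS2, §2.3] that ∨ = 0 for every irreducible compact symmetric space of rank at least 2 and Euler characteristic zero.
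- Non-vanishing was known in particular examples, including spheres, projective spaces and spherical space forms; see [GH, HW, Cl] and the survey in [KS2].

### New results

A compact symmetric space is a quotient G/K, where K is an open subgroup of the fixed group of an involution of G.

**Theorem A.** *Let M = G/K be a compact symmetric space and δ = rk G − rk K.*

1. *If δ ≥ 2, then ∨ = 0 over every R.*
2. *If δ = 1 and M is orientable, then ∨ ≠ 0 over ℚ.*
3. *If δ = 0 and M is simply connected, then ∨ ≠ 0 over ℚ.*

For G = (G×G)/ΔG we have δ = rk G. So a non-trivial compact connected Lie group has vanishing coproduct over all rings exactly when its rank is at least 2.

The Euler characteristic of G/K is zero exactly when δ ≥ 1. By Cartan's classification, the simply connected spaces in the Kupper–Stegemeyer conjecture therefore divide as follows.

- The conjecture **holds over every ring** for the simple groups of rank at least 2, SU(m)/SO(m) with m ≥ 5, SU(2m)/Sp(m) with m ≥ 3, E₆/F₄ and E₆/PSp(4).
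- It **fails over ℚ and ℤ** for the rest: SU(3)/SO(3), and SO(p+q)/(SO(p)×SO(q)) with p, q ≥ 3 odd.

Theorem A(1) is a special case of a result that does not assume transitivity.

**Theorem B.** *Let G act smoothly on M with all isotropy groups of rank at most rk G − 2. Suppose there is an equivariant map M → G/K, where either*

- *K is the fixed group of a non-inner automorphism of G, or*
- *G/K is an odd-dimensional sphere, possibly a circle.*

*Then ∨ = 0 over every R.*

Further examples are the complex and quaternionic Stiefel manifolds of k-frames with k ≥ 2, and SU(m)/H for any closed H ⊂ SO(m) with m ≥ 5.

**Theorem C.** *Let H ⊂ G be any closed subgroup with rk G − rk H ≥ 2, and let R be Noetherian. Then the coproduct of G/H vanishes in all sufficiently large degrees.*

**Theorem D.** *Suppose M is simply connected and H\*(M;ℝ) is an evenly graded complete intersection. Then ∨ ≠ 0 over ℚ.*

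By Borel's description of H\*(G/H;ℝ), Theorem D applies to every simply connected G/H with rk H = rk G. In particular it implies Theorem A(3).

For simply connected homogeneous spaces over ℚ, the vanishing statements follow from Naito's theorem. Here they are extended to other coefficients, to arbitrary fundamental groups, and to non-transitive actions. We do not decide whether "sufficiently large" can always be removed from Theorem C.

## 2. A lift of the coproduct

Let C ⊂ X be closed, N ⊃ C open, and A ⊂ X. After subdivision of chains, cap product with a class in Hⁿ(X, X∖C) defines a map H_i(X,A) → H_{i−n}(N, N∩A). This map is natural, and it is additive when N is a disjoint union of open sets.

Fix a metric on M and ε > 0 below its injectivity radius. Put I = [0,1] and

$$e(\gamma,s)=(\gamma(0),\gamma(s)),\qquad N=\{(\gamma,s)\in\Lambda\times I: d(\gamma(0),\gamma(s))<\varepsilon\}.$$

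Define c = (c′,c″): N → Λ×Λ by

$$c'=\gamma|_{[0,s]}*\overline{\gamma(s)\gamma(0)},\qquad c''=\overline{\gamma(0)\gamma(s)}*\gamma|_{[s,1]},$$

where bars denote shortest geodesics. Both loops are based at γ(0). Let τ ∈ Hⁿ(M², M²∖Δ) be the Thom class of the diagonal. The definition in [HW, S] is

$$\vee(a)=c_*\big(e^*\tau\cap(a\times[I])\big),$$

taken relative to Λ×∂I ∪ M×I. Neither the parametrization of concatenations nor the use of continuous rather than H¹ loops affects the result.

Suppose now that G acts on M with all isotropy groups of rank less than rk G. Let T be a maximal torus, with Lie algebra 𝔱. Choose a topological generator f = exp ξ₀ of T such that exp(tξ₀) moves points by at most ε/2 for 0 ≤ t ≤ 1. Then f has no fixed point.

The class τ_f = (f×1)\*τ is supported on the graph of f. Hence e\*τ_f is supported inside

$$N^\circ=\{(\gamma,s):0<d(\gamma(0),\gamma(s))<\varepsilon\},$$

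which misses Λ×∂I ∪ M×I. We obtain a map on absolute homology,

$$\lambda:H_i(\Lambda)\to H_{i+1-n}(\Lambda\times\Lambda),\qquad \lambda(a)=c_*\big(e^*\tau_f\cap(a\times[I])\big).$$

Lifts of this kind are standard; compare [NW, CHO].

The isotopy exp(tξ₀) shows that τ and τ_f agree in Hⁿ(M², {d > ε/2}). By naturality, λ(a) maps to ∨(a) in relative homology. The map H_\*(Λ) → H_\*(Λ,M) is onto, because M is a retract of Λ. Thus **∨ vanishes in every degree in which λ does**.

Let P = H_\*(ΩG;ℤ) be the Pontryagin ring. It is free abelian, concentrated in even degrees [B1], and commutative. The group ΩG acts pointwise on Λ, making H_\*(Λ) a P-module. For u ∈ P, let L_u and L′_u be the operators on H_\*(Λ×Λ) given by the actions on the first and second factors.

For x = γ(0), the square (s,t) ↦ g(s)γ(t) gives homotopies, continuous in g and γ,

$$g\gamma\simeq (gx)*\gamma\simeq\gamma*(gx).\tag{1}$$

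We need a form of Sullivan's relation. For F: X → Λ, let N_F ⊂ X×I be the preimage of N°. For b ∈ H_\*(X), let ν_F(b) ∈ H_\*(N_F) be the cap product of b×[I] with the pullback of τ_f.

**Lemma 1.** *Let F₁, F₂: X → Λ have the same base point map, and let (c′_i, c″_i) be the cutting map on N_{F_i}. Then*

$$\lambda\big((F_1*F_2)_*b\big)=(c_1',\ c_1''*F_2)_*\,\nu_{F_1}(b)+(F_1*c_2',\ c_2'')_*\,\nu_{F_2}(b).$$

*Proof.* The concatenation is at its base point at time ½, so N_{F₁∗F₂} = N_{F₁} ⊔ N_{F₂} after rescaling. Relative to X×{0,½,1}, the class b×[I] is the sum of its two halves. On the two pieces, the cutting maps are the displayed ones up to reparametrization. ∎

Take X = ΩG×ΩG×M and F_i(g₁,g₂,x) = g_i x. By (1), for u,v ∈ P and b ∈ H_\*(M),

$$\lambda(uv\cdot b)=L'_v\,\lambda(u\cdot b)+L_u\,\lambda(v\cdot b).\tag{2}$$

No signs occur, because P is even.

## 3. Loops in G that avoid fixed points

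In this section all isotropy groups have rank at most rk G − 2. We also assume that G is the product of a simply connected group and a torus, which can be arranged by passing to a finite cover.

Write 𝒫(X;A,B) for the space of paths in X from A to B. We use the following theorem, for the conjugation action and a bi-invariant metric.

**Bott–Samelson theorem** [BS, Theorem I]. *Let 𝒪 ⊂ G be a conjugacy class and q ∉ 𝒪 a regular element. Then H_\*(𝒫(G;q,𝒪);ℤ) has a basis of cycles Γ_s, indexed by the geodesics s from q that meet 𝒪 perpendicularly at their endpoint. Each path in Γ_s is obtained by subdividing s and conjugating the pieces.*

Integer coefficients are allowed because each Γ_s is an iterated bundle of flag manifolds, hence orientable.

The next lemma extends the idea of [S], where such cycles are made to avoid the identity element.

**Lemma 2.** *Let Y = {g ∈ ΩG : g(s)x ≠ fx for all s ∈ I and x ∈ M}. Then H_\*(Y;ℤ) → P is onto.*

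*Proof.* Let Z ⊂ G be the set of elements having a fixed point in M, and put U = G∖Z. The set Z is closed and conjugation invariant. The torus T has finitely many isotropy groups on M, so Z∩T is a finite union of closed subgroups of codimension at least 2. Therefore T∖Z and U are path connected.

Choose a regular q′ ∈ T∖Z, with conjugacy class 𝒪 ≅ G/T. Let Z̃ and V be the preimages in 𝔱 of Z∩T and 𝒪∩T. Then Z̃ is a countable union of affine subspaces of codimension at least 2, and V is countable and disjoint from Z̃.

The points ξ for which some segment [ξ,v], v ∈ V, meets Z̃ lie in countably many affine hyperplanes. Choose ξ outside these, with q = exp ξ regular and not in 𝒪.

A geodesic perpendicular to one orbit is perpendicular to every orbit it meets. Since q is regular, the geodesics in the Bott–Samelson theorem therefore lie in T. They are the paths exp[ξ,v], and they avoid Z. By conjugation invariance, all paths in the cycles Γ_s avoid Z. Hence

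$$H_*(\mathcal P(U;q,\mathcal O);\mathbb Z)\to H_*(\mathcal P(G;q,\mathcal O);\mathbb Z)$$

is onto.

Both path spaces fibre over the closed oriented manifold 𝒪. Cap product with the Thom class of the point q′ ∈ 𝒪 gives compatible maps from their homology to the homology of their fibres over q′.

The inclusion 𝒪 → G is null-homotopic through gT ↦ g exp(tv)g⁻¹, where exp v = q′. So the second fibration is fibre homotopy trivial. Its map to the homology of the fibre is therefore onto, as it sends [𝒪]×z to ±z. It follows that

$$H_*(\mathcal P(U;q,q');\mathbb Z)\to H_*(\mathcal P(G;q,q');\mathbb Z)$$

is onto. Since U is path connected, the same holds for loops based at f⁻¹ ∈ U. Left multiplication by f identifies these loops in U with Y. ∎

**Proposition 3.** *For all u ∈ P and a ∈ H_\*(Λ;R),*

$$\lambda(u\cdot a)=L_u\lambda(a)=L'_u\lambda(a).$$

*Proof.* Lift u to ũ ∈ H_\*(Y;ℤ). Apply Lemma 1 to ũ×a on X = Y×Λ, with F₁(g,γ) = gγ(0) and F₂(g,γ) = γ. By (1), the left side is λ(u·a).

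By the definition of Y, the pullback of τ_f along F₁ has empty support, so the first term is zero. By (1), the second term is L_uλ(a). Exchanging F₁ and F₂ gives λ(u·a) = L′_uλ(a). ∎

Call z ∈ H_\*(Λ×Λ;R) **balanced** if L_u z = L′_u z for all u ∈ P. Proposition 3 shows that all values of λ are balanced.

## 4. A vanishing criterion

Let Ω₀G be the identity component of ΩG. Consider two conditions on a G-manifold M.

**(I)** The orbit map H₁(G;ℚ) → H₁(M;ℚ) is non-zero.

**(II)** For every γ ∈ Λ and every prime p, there are arbitrarily large j and classes α ∈ Hʲ(Λ;ℤ), u ∈ H_j(Ω₀G;ℤ) with ⟨α, u·[γ]⟩ ≢ 0 mod p.

Neither condition changes when G is replaced by a finite cover. If M → M′ is equivariant and M′ satisfies one of them, so does M.

**Proposition 4.** *If all isotropy groups have rank at most rk G − 2, and (I) or (II) holds, then ∨ = 0 over every R.*

The argument for (II) is modelled on Broto and Henn's proof of Duflot's depth theorem [BH]. That depth forces secondary products to vanish is suggested by Benson and Carlson's work on Tate cohomology [BC].

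*Proof.* Pass to a finite cover as in §3. It suffices to show that every homogeneous balanced class z is zero.

Assume (I). Choose g ∈ ΩG and y ∈ H¹(M;ℚ) with ⟨y,gx⟩ = 1. Grade H_\*(Λ×Λ) by the value of y on the first loop. The operator L_{[g]} is invertible and raises this grading by one, while L′_{[g]} preserves it. If z ≠ 0, its highest component contradicts L_{[g]}z = L′_{[g]}z.

Assume (II). Let H\*(Λ;R) act on H_\*(Λ×Λ;R) by cap product through the first factor. This action commutes with every L′_u. Let μ: Ω₀G×Λ → Λ be the action map. The homology of Ω₀G is free of finite type, so by the Künneth theorem we can write μ\*α = Σ ω_i×α_i. Naturality gives, for all u ∈ H_\*(Ω₀G) and all w,

$$\alpha\cap L_u w=\sum_i L_{\omega_i\cap u}(\alpha_i\cap w).\tag{3}$$

The map (g,γ) ↦ (g,gγ) is a homeomorphism. So for any β we can write 1×β = Σ (η_k×1) ∪ μ\*β_k. This gives

$$L_u(\beta\cap z)=\sum_k\beta_k\cap L_{\eta_k\cap u}\,z.\tag{4}$$

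Suppose z ≠ 0. Choose β of maximal degree such that w = β∩z ≠ 0. Since z is carried by finitely many components, we may take β to be supported on a single component of Λ, say that of γ. By maximality, classes of positive degree annihilate w.

Let |α| = |u| = j > |z|. For every v ∈ P,

$$\alpha\cap L_vz=\alpha\cap L'_vz=L'_v(\alpha\cap z)=0.$$

By (4), α∩L_u w = 0. On the other hand, only the terms with |α_i| = 0 survive in (3). Hence

$$0=\alpha\cap L_uw=\langle\alpha,u\cdot[\gamma]\rangle\,w.$$

By (II), the annihilator of w in ℤ is not contained in pℤ for any prime p. So w = 0, a contradiction. ∎

## 5. Proof of Theorems B and A(1)

By Proposition 4, Theorem B follows once G/K is shown to satisfy (I) or (II).

### Odd spheres

If G/K is a circle, (I) holds because the image of π₁G has finite index.

Let G/K = S be an odd sphere of dimension at least 3. The fibration Ω₀K → Ω₀G → ΩS has simply connected base, and its base and fibre have free homology in even degrees. Its spectral sequence collapses, so H_\*(Ω₀G;ℤ) → H_\*(ΩS;ℤ) is onto.

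The integral spectral sequence of ΩS → ΛS → S also collapses [CJY], and H_\*(ΩS;ℤ) → H_\*(ΛS;ℤ) is split injective. Since ΛS is connected, (II) follows.

### Fixed groups

Let K be the fixed group of a non-inner automorphism σ. Define φ: G/K → G by φ(gK) = gσ(g)⁻¹. Then

$$\varphi(gx)=g\,\varphi(x)\,\sigma(g)^{-1}.$$

The composite G → G/K → G induces 1 − σ_\* on H₁(G;ℚ). If this is non-zero, (I) holds.

Otherwise σ is trivial on the connected centre. It then induces a non-inner automorphism of the universal cover G′ of [G,G]. Note that Ω₀G ≃ ΩG′.

**Lemma 5.** *Let ψ: Ω₀G → Ω₀G be given by ψ(g) = gσ(g)⁻¹. For every prime p, the map ψ_\* is non-zero on H_j(Ω₀G;𝔽_p) for arbitrarily large j.*

*Proof.* The map ψ is obtained by looping a based map, so ψ_\* is a ring homomorphism. Suppose it vanishes in large degrees. Then ψ_\*u is nilpotent whenever |u| > 0.

The identity g = ψ(g)σ(g) gives u = Σ ψ_\*(u′)σ_\*(u″), where Σ u′⊗u″ is the diagonal of u. The term with |u′| = 0 is σ_\*u. Hence u − σ_\*u is nilpotent. The ring is commutative of characteristic p, so

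$$u^{p^k}=\sigma_*\big(u^{p^k}\big)\quad\text{for all large }k.\tag{5}$$

Identify ΩG′, up to homotopy, with the affine Grassmannian. For a dominant cocharacter μ, let s_μ be the fundamental class of the closure of the G′(ℂ[[t]])-orbit of t^μ. These classes are distinct members of the Schubert basis, and they satisfy Peterson's product formula

$$s_\mu s_\nu=s_{\mu+\nu}.$$

See [L, Proposition 4.5], where they are indexed by antidominant cocharacters. The semisimple case follows from the simple case by the Künneth theorem.

Composing σ with an inner automorphism does not change σ_\*. In computing σ_\*, we may therefore assume that σ preserves a maximal torus and the dominant chamber. Then σ_\*s_μ = s_{σμ}. Since σ is not inner, it moves some dominant μ. For u = s_μ, equation (5) says that the distinct basis elements $s_{p^k\mu}$ and $s_{p^k\sigma\mu}$ agree modulo p. This is impossible. ∎

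Define Φ: Λ(G/K) → ΩG by Φ(γ)(t) = φ(γ(t))φ(γ(0))⁻¹. Fix γ, and deform the free loop φ∘γ to a based loop h. The map g ↦ Φ(gγ) on Ω₀G is then homotopic to g ↦ ghσ(g)⁻¹. By homotopy commutativity of ΩG, it is homotopic to g ↦ hψ(g).

Translation by h is a homeomorphism onto a component of ΩG, and the homology of that component is free of finite type. So Lemma 5 gives (II), with α pulled back along Φ. This proves Theorem B. ∎

For Theorem A(1), note that the fixed group of an inner automorphism contains a maximal torus. If δ ≥ 2, the involution σ defining M is therefore not inner. Apply Theorem B to the projection G/K → G/G^σ. ∎

## 6. Proof of Theorem C

Let M = G/H. If [G,G] is not transitive on M, then M maps equivariantly onto the non-trivial torus G/([G,G]H), and hence onto a circle. In that case Theorem B applies.

Otherwise replace G by the universal cover of [G,G]. This lowers the ranks of G and of the isotropy group by the same number, dim G/[G,G]. So we may assume that G is simply connected. Then P is a finitely generated commutative ring [B2], and P_R = P⊗R is Noetherian.

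**Step 1: H_\*(Λ;R) is a finitely generated P_R-module.** Put

$$E=\{(g,x): g:I\to G,\ g(0)=1,\ x\in M,\ g(1)x=x\}.$$

The ΩG-equivariant map E → Λ, (g,x) ↦ gx, is a fibration. Its fibres are based path spaces of isotropy groups, so it is a weak equivalence.

The map (g,x) ↦ (g(1),x) makes E a principal ΩG-bundle over the closed manifold {(h,x) : hx = x} ≅ G×_H H. Filter E by the skeleta of a finite triangulation of this base. The resulting spectral sequence consists of P_R-modules, and its first page is free of finite rank. Since P_R is Noetherian, Step 1 follows.

**Step 2: if z is balanced of degree d, then L_u z = 0 whenever |u| ≥ d+2.** Let C = C_\*(Λ;ℤ). It is a free complex over ℤ, so the cycles in C_{d+1} have a complement. Hence there is a chain map π: C → C that is the identity in degrees at most d and zero in degrees at least d+2.

Represent z by a cycle in C⊗C⊗R, and represent the action of u by a chain map ℓ of degree |u|. Then π⊗1 fixes (1⊗ℓ)z and annihilates (ℓ⊗1)z. These two cycles are homologous, so both are null-homologous.

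Now let a₁,…,a_k be homogeneous module generators of H_\*(Λ;R). By Proposition 3 and Step 2, λ(u·a_i) = L_uλ(a_i) = 0 when |u| is large. Every class of sufficiently large degree is an R-linear combination of such classes u·a_i. ∎

## 7. Proof of Theorem A(2)

We use rational coefficients. Let K₀ be the identity component of K, and let M̃ = G/K₀. Cartan's theorem on the cohomology of symmetric spaces [GHV, Chapters X–XI] gives, for δ = 1,

$$H^*(\widetilde M)\cong B\otimes\textstyle\bigwedge(y_0).$$

Here B is evenly graded, and y₀, of odd degree 2k+1, pulls back to a non-zero primitive class of G. Such a class is indecomposable. By the Cartan–Serre theorem it is non-zero on some based map θ: S^{2k+1} → G.

**A projection with non-zero supertrace.** Let m(t,x) = θ(t)x, and let s generate H^{2k+1}(S^{2k+1}). The formula

$$m^*v=1\times v+s\times\iota v$$

defines compatible odd derivations ι of H\*(M̃) and H\*(M). They commute with deck transformations, and ιy₀ is a non-zero constant. Averaging y₀ over K/K₀ and rescaling, we obtain y ∈ H^{2k+1}(M) with ιy = 1.

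Then y² = 0 and ι(yv) + yιv = v. So multiplication by y on H\*(M̃) has kernel equal to its image. Comparing Poincaré polynomials, yH\*(M̃) has the same graded dimensions as y₀B, and so it lies in odd degrees.

It follows that yι projects H\*(M) onto the non-zero subspace yH\*(M), which also lies in odd degrees. Thus

$$\operatorname{str}(y\iota)=-\dim yH^*(M)\ne0.\tag{6}$$

**A value of λ in degree zero.** For k ≥ 1, let u ∈ H_{2k}(ΩG) be the class of the adjoint of θ. For k = 0, let u be the class of the point θ ∈ ΩG. Put b = y∩[M] and

$$z=\lambda(u\cdot b)=\sum_\nu m_\nu[\gamma'_\nu]\times[\gamma''_\nu]\in H_0(\Lambda\times\Lambda),\qquad \kappa=\sum_\nu m_\nu .$$

Let [Δ] ∈ Hⁿ(M²) be the diagonal class, and let h(t,x) = (x,θ(t)x). The image of τ_f in Hⁿ(M²) is [Δ]. The definition of λ therefore gives

$$\kappa=\pm\langle h^*[\Delta],[S^{2k+1}]\times b\rangle.$$

For dual homogeneous bases $v_i, v_i^\#$ of H\*(M), we have $[\Delta]=\sum(-1)^{|v_i|}v_i\times v_i^\#$ [MS, Theorem 11.11]. Hence, by (6),

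$$\kappa=\pm\sum_i\int_M y\,v_i\,\iota v_i^\#=\pm\sum_i(-1)^{|v_i|}\int_M v_i\,(y\iota)v_i^\#=\pm\operatorname{str}(y\iota)\neq0.$$

**Passing to relative homology.** By (2) and induction,

$$\lambda(u^r\cdot b)=\sum_{i+j=r-1}(L_u)^i(L'_u)^j z.\tag{7}$$

Let ȳ ∈ H^{2k}(Λ) be obtained by pulling y back along the evaluation Λ×S¹ → M and integrating over S¹. It vanishes on the constant loops. So ȳ×ȳ lifts to cohomology relative to Λ×M ∪ M×Λ, and it suffices to show that ȳ×ȳ is non-zero on (7) for some r.

Suppose k ≥ 1. Since ιy = 1, we have ⟨ȳ,u·[γ]⟩ = ±1 for every γ, with sign independent of γ. Take r = 3. For degree reasons only the term i = j = 1 contributes, and the value is κ ≠ 0.

Suppose k = 0. Then ȳ is a locally constant function with ȳ(θγ) = ȳ(γ)+1. The value on (7) is

$$\sum_\nu m_\nu\sum_{i+j=r-1}\big(\bar y(\gamma'_\nu)+i\big)\big(\bar y(\gamma''_\nu)+j\big).$$

This is a cubic polynomial in r with leading coefficient κ/6, so it is non-zero for large r. ∎

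## 8. Proof of Theorem D

It suffices to work over ℝ. Write

$$A=H^*(M;\mathbb R)=\mathbb R[x_1,\dots,x_m]/(r_1,\dots,r_m),$$

where the x_i have positive even degree and the r_i form a homogeneous regular sequence. Take the presentation minimal, so that m ≥ 1 and each r_i is decomposable. The Koszul complex of the r_i is a Sullivan model of M that is quasi-isomorphic to A. Thus A, with zero differential, is a Poincaré duality model of M.

We use the theorem of Naef and Willwacher [NW], as stated in [NRW, Introduction]. It identifies H\*(Λ,M;ℝ) with the homology of the relative Hochschild complex $\bigoplus_{j\ge1}(s\bar A)^{\otimes j}\otimes A$, and it gives a formula for the product dual to ∨. For homogeneous a,b of positive degree, the chains ā⊗1 and b̄⊗1 are cycles, and their product is

$$\pm\sum_i\bar b\otimes\bar e_i\otimes\bar a\otimes e_i^\#,\tag{8}$$

where $e_i,e_i^\#$ are dual bases of A. The sign does not depend on i, because A is even. We will find a,b for which (8) is not a boundary.

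Let Ã = ℝ[x₁,…,x_m]/(r₁²,r₂,…,r_m), and let t be the class of r₁. By regularity, Ã is free over ℝ[t]/(t²), with Ã/tÃ = A. Choose a graded linear section a ↦ ã. The formula

$$\tilde a\,\tilde b=\widetilde{ab}+t\,\omega(a,b)$$

defines a symmetric normalized Hochschild 2-cocycle ω on A.

Write m_a for multiplication by a on A, and put ω_a = ω(–,a). Under the identification Ã = A ⊕ tA, multiplication by ã is m_a + tω_a.

The element r₁ is decomposable, and Ã → A is an isomorphism in degrees below |r₁|. Hence t = Σ_k ã_k b̃_k for some homogeneous a_k,b_k of positive degree. Comparing coefficients of t in the corresponding multiplication operators gives

$$\mathrm{id}_A=\sum_k\big(m_{a_k}\omega_{b_k}+\omega_{a_k}m_{b_k}\big).$$

The left side has trace dim A ≠ 0. So there are homogeneous a,b of positive degree with tr(m_b ω_a) ≠ 0.

Let D(v) = |v|v be the degree derivation. The cup product ζ(v₁,v₂,v₃) = D(v₁)ω(v₂,v₃) is a normalized Hochschild 3-cocycle. Therefore the functional

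$$\bar v_1\otimes\bar v_2\otimes\bar v_3\otimes v\longmapsto\int_M\zeta(v_1,v_2,v_3)\,v$$

vanishes on Hochschild boundaries. Its value on (8) is

$$\pm|b|\sum_i\int_M b\,\omega(e_i,a)\,e_i^\#=\pm|b|\operatorname{tr}(m_b\omega_a)\ne0.$$

So the product dual to ∨ is non-zero. This proves Theorem D and completes the proof of Theorem A. ∎
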